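\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Induced Minors, Coarse Tree Decompositions\\ and the Growth of Tree Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $n$-vertex graphs that contain neither $K_{t,t}$ nor the grid $\boxplus_t$ as an induced minor. Chudnovsky, Codsi, E~S and Lokshtanov showed that they have tree decompositions whose bags have poly-logarithmic distance $O(\log n)$-independence number. This was a step towards the conjecture that distance $1$ suffices. We bring the distance down to $3$, and to $2$ for graphs of poly-logarithmic chromatic number. We also show that it cannot be brought down to $1$: the conjecture is false, even for $3$-colorable graphs of large girth. In fact, for every fixed $t\ge 97$, the largest tree-independence number of these graphs lies between $2^{\sqrt{2\log n}-O(1)}$ and $2^{O(\sqrt{\log n\log\log n})}$. The previous bounds were $\Omega(\log n)$ and $2^{O((\log n)^{1-\eps})}$ for some $\eps=\eps(t)>0$.
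\end{abstract}

\section{Introduction}

Graphs are finite and simple, $\log$ stands for $\log_2$, and undefined terms are used as in~\cite{Die}. An \emph{induced minor} of a graph $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. We write $\boxplus_t$ for the $t\times t$ grid, and $\C_t$ for the class of graphs with no induced minor isomorphic to $K_{t,t}$ or $\boxplus_t$. The \emph{distance $r$-independence number} $\alpha_r(S)$ of $S\subseteq V(G)$ is the largest number of vertices of $S$ whose pairwise distances in $G$ exceed $r$. Thus $\alpha=\alpha_1$ is the usual independence number.

A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree. Every edge must lie in some bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. The \emph{treewidth} of $G$ is the least $k$ for which all bags can be given size at most $k+1$. The \emph{tree-independence number} is the least $k$ for which all bags can be given independence number at most $k$.

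Complete bipartite graphs and grids have polynomially large tree-independence number, and this parameter does not increase when passing to an induced minor. Excluding both does not make it bounded, since the layered wheels of Sintiari and Trotignon~\cite{ST} give a lower bound of $\Omega(\log n)$ for $n$-vertex graphs in $\C_5$. A conjecture from~\cite{CCLMS,CEL} asserts that this is nearly the worst case, namely that the tree-independence number in $\C_t$ is at most $(\log n)^{O_t(1)}$.

Several approximations of the conjecture are known. Chudnovsky, Codsi, Fischer and Lokshtanov~\cite{CCFL} proved that graphs in $\C_t$ of bounded clique number have treewidth $2^{O((\log n)^{1-\eps})}$ for some $\eps>0$. Chudnovsky, Codsi, E~S and Lokshtanov~\cite{CCELa} gave two coarse versions for all of $\C_t$. Their main theorem provides bags of poly-logarithmic distance $16\log 4n$-independence number, and their second theorem provides bags of distance $8$-independence number $2^{O((\log n)^{1-\eps})}$. Using a result of Chudnovsky, Codsi and Kaneshiro~\cite{CCK}, they later obtained a bound of the second form for the tree-independence number itself~\cite{CCELb}. As far as we know, these are the best upper bounds to date, and no poly-logarithmic bound was available at any constant distance.

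We prove three theorems. The first replaces the distance $16\log 4n$ of~\cite{CCELa} by $3$.

\begin{theorem}\label{thm:coarse}
For every $t$ there is a constant $c$ such that every $n$-vertex graph $G\in\C_t$ has a tree decomposition in which each bag is contained in $N[C]$ for some $C\subseteq V(G)$ with $\alpha(C)\le(\log 4n)^c$. In particular, each bag has distance $3$-independence number at most $(\log 4n)^c$. If $G$ is $q$-colorable, then each bag is dominated by at most $q(\log 4n)^c$ vertices, and so has distance $2$-independence number at most $q(\log 4n)^c$.
\end{theorem}

The second shows that in the sub-polynomial bounds of~\cite{CCFL,CCELa,CCELb} one may take any $\eps<1/2$, whatever $t$ is.

\begin{theorem}\label{thm:upper}
For every $t$ there is a constant $c$ such that every graph in $\C_t$ with $n\ge4$ vertices has tree-independence number at most $2^{c\sqrt{\log n\log\log n}}$.
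\end{theorem}

The third disproves the conjecture.

\begin{theorem}\label{thm:lower}
For all integers $g\ge2$ and $n\ge1$, the class $\C_{97}$ contains a $3$-colorable $n$-vertex graph of girth greater than $g$ whose tree-independence number is at least $2^{\sqrt{2\log n}-g-11}$.
\end{theorem}

Hence, for $t\ge97$, the largest tree-independence number in $\C_t$ is $2^{(\log n)^{1/2+o(1)}}$. The least distance at which a poly-logarithmic bound holds is $2$ or $3$, and it is exactly $2$ for the $q$-colorable members of $\C_t$, for each fixed $q\ge3$. We do not know whether distance $2$ suffices in general, or whether the factor $\sqrt{\log\log n}$ in Theorem~\ref{thm:upper} can be removed.

Theorem~\ref{thm:coarse} is also related to a conjecture of Gartland and Lokshtanov: graphs excluding a planar induced minor should have balanced separators dominated by boundedly many vertices (see~\cite{CMPR} for its status). Our theorem gives this conclusion, with poly-logarithmically many vertices, for graphs in $\C_t$ of bounded chromatic number.

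\paragraph{Proof Outline.}
For Theorem~\ref{thm:coarse} we keep the plan of~\cite{CCELa}, which builds on~\cite{LR,KLSSX,CEL}. A cheap solution of a separator LP is rounded, whereas a good dual solution is sampled to produce an induced subgraph of small degree and large treewidth, which $\C_t$ does not allow. In~\cite{CCELa} both steps use sets that are closed under taking descendants in a layering, and these sets have logarithmic radius. We use neighborhoods of \emph{patches}, which are connected sets of independence number less than $t$.

Section~\ref{sec:patch} partitions the graph into patches so that contracting them leaves a graph of poly-logarithmic chromatic number. The proof adapts the ``dense or separable'' recursion that Fox and Pach~\cite{FP} used for string graphs. Section~\ref{sec:round} contains the main new step. A patch may have neighbors at very different LP distances from the source. We show that nevertheless, at each scale, an average patch touches only boundedly many of the connected pieces that matter at that scale. Cutting in nested windows, one for each scale, then loses only a poly-logarithmic factor. Section~\ref{sec:dual} embeds a grid at random along a dual solution, in the spirit of Korhonen and Lokshtanov~\cite{KL}. We lower the degrees by rerouting the paths after they have been sampled; this takes the place of the upward minimal paths of~\cite{CCELa}.

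For Theorem~\ref{thm:upper} we follow the barrier strategy of~\cite{CCFL}: find many dominated separators with disjoint dominating sets, cut the graph into layers, and recurse into a small layer. With Theorem~\ref{thm:coarse}, each round increases the number of pairwise anticomplete paths to be dealt with by only a poly-logarithmic factor.

The construction for Theorem~\ref{thm:lower} starts from the graphs of Pohoata~\cite{Poh} and Davies~\cite{Dav}. These consist of $m$ parallel paths and $m$ further vertices, each adjacent to one cross-section of the paths, and they contain $K_{m,m}$ as an induced minor. To destroy it, we pass each half of the paths through a smaller copy of the construction between any two consecutive cross-sections. Any two paths through such a copy touch. Doubling $m$ multiplies the number of vertices by only $O(m)$. This part can be read directly after Section~\ref{sec:prelim}.

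\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:upper} we fix $n$ and $t$, with $t\ge2$ without loss of generality, and put
\[L:=\lceil\log 4n\rceil.\]
In these sections $G$ denotes a non-empty graph with at most $n$ vertices, and implied constants depend only on $t$.

We identify paths with their vertex sets when convenient. The set $N[X]$ consists of $X$ and all neighbors of its vertices, and $X$ \emph{dominates} the subsets of $N[X]$. Two sets $X,Y$ \emph{touch} if $N[X]\cap Y\ne\emptyset$, and are \emph{anticomplete} otherwise; so anticomplete sets are disjoint. A set is \emph{connected} if it induces a non-empty connected graph. An \emph{$A$--$B$ path} is a path, possibly with one vertex, that starts in $A$ and ends in $B$. An \emph{$A$--$B$ separator} is a set meeting all such paths.

K\"uhn and Osthus~\cite{KO} proved that, for every graph $H$, each graph of sufficiently large average degree contains $K_{t,t}$ as a subgraph or a subdivision of $H$ as an induced subgraph. A $K_{t,t}$ subgraph of a bipartite graph is induced, so taking $H=K_{t,t}$ gives the following.

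\begin{proposition}[\cite{KO}]\label{prop:ko}
There is an integer $d_0=d_0(t)\ge1$ such that every bipartite $K_{t,t}$-induced-minor-free graph $J$ has at most $d_0|V(J)|$ edges.
\end{proposition}

We set $d:=4td_0$. The next result was stated by Korhonen and Lokshtanov. Their proof relied on a lemma that later turned out to be flawed, and a complete proof is due to Davies, Rz\k{a}\.{z}ewski, Spalding-Jamieson and Walczak.

\begin{proposition}[{\cite{KL}, \cite[Theorem 1.3]{DRSW}}]\label{prop:sep}
There is $\sigma=\sigma(t)\ge1$ such that every $K_{t,t}$-induced-minor-free graph $J$ with $m\ge1$ edges has a set of at most $\sigma\sqrt m$ vertices whose deletion leaves only components with at most $\frac23|V(J)|$ vertices.
\end{proposition}

\begin{proposition}[{\cite[Lemma 5.1]{Haj}; see also \cite[Theorem 1.6]{HIMW}}]\label{prop:degree}
There is an integer $c_0=c_0(t)$ such that every graph in $\C_t$ of maximum degree at most $\Delta$ has treewidth at most $\Delta^{c_0}$.
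\end{proposition}

\begin{proposition}[\cite{Lov}]\label{prop:greedy}
Let $S$ be a set of size at most $n$. Suppose that the members of a finite set family carry non-negative weights of total $w$, and that each element of $S$ lies in members of total weight at least $1$. Then $S$ is covered by at most $(1+\ln n)w\le Lw$ members.
\end{proposition}

We also use two standard facts. The first holds because touching connected sets correspond to intersecting subtrees, and subtrees of a tree have equal packing and piercing numbers.

\begin{proposition}\label{prop:td}
Every tree decomposition of a graph $J$ has the following properties.
\begin{enumerate}
\item[(a)] If a family of connected sets has no $s+1$ pairwise anticomplete members, then there are at most $s$ bags whose union meets every member.
\item[(b)] Deleting a suitable bag leaves only components with at most $|V(J)|/2$ vertices.
\end{enumerate}
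\end{proposition}

\begin{lemma}\label{lem:recursion}
Let $f$ be a positive integer. Suppose that every non-empty induced subgraph $F$ of $G$ has an $A$--$B$ separator $S_F$ for some $A,B\subseteq V(F)$ with $|A|,|B|\ge|V(F)|/f$. Then $G$ has a tree decomposition in which each bag is a union of at most $fL$ of the sets $S_F$.
\end{lemma}
\begin{proof}
To decompose $F$, decompose the components of $F-S_F$ recursively, join their trees to a new node with an empty bag, and add $S_F$ to all bags. Each component misses $A$ or $B$, so it has at most $(1-1/f)|V(F)|$ vertices. Since $(1-1/f)^{fL}n<1$, the recursion has at most $fL$ levels.
\end{proof}

The last tool is a form of the familiar ball growing argument (compare~\cite{LR}). It does not assume that $\rho(v,v)=0$.

\begin{lemma}\label{lem:far}
Let $V$ be a set with $1\le|V|\le n$, and let $\rho\colon V\times V\to[0,\infty]$ be symmetric and satisfy the triangle inequality. Let $0<\eps\le1/2$, and suppose that the average of $\min\{1,\rho\}$ over $V\times V$ is at least $\eps$. Then there are $A,B\subseteq V$ with $|A|,|B|\ge\eps|V|/4$ such that $\rho\ge\eps/(4L)$ on $A\times B$.
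\end{lemma}
\begin{proof}
Put $h:=\eps|V|/4$ and $\delta:=\eps/(4L)$. For $X\subseteq V$ let $X^+$ be the set of all $v$ with $\rho(u,v)<\delta$ for some $u\in X$, and let $\overline X:=X\cup X^+$. If the lemma fails, then
\begin{equation}\label{eq:expand}
|X|\ge h\quad\text{implies}\quad|V\setminus X^+|<h.
\end{equation}
Choose $X$ maximal subject to $|X|<h$ and $|\overline X|\le2|X|$; the empty set satisfies these conditions. Pick $v\notin\overline X$, and define $Y_0:=\{v\}$ and $Y_{j+1}:=\overline{Y_j}\setminus\overline X$.

Suppose that $|Y_j|<h$ and $|Y_{j+1}|\le2|Y_j|$. Then $X':=X\cup Y_j$ satisfies $|\overline{X'}|\le2|X'|<4h\le|V|-h$. By~\eqref{eq:expand} we get $|X'|<h$, contrary to the choice of $X$. So the sets $Y_j$ double in size until $|Y_j|\ge h$, which happens for some $j\le\log n$. Every $w\in Y_j^+$ has $\rho(v,w)<(j+1)\delta\le L\delta$, and fewer than $h$ elements lie outside $Y_j^+$. Hence the average of $\min\{1,\rho\}$ is less than $2L\delta+2h/|V|=\eps$, a contradiction.
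\end{proof}

\section{Patchworks}\label{sec:patch}

A \emph{$q$-patchwork} of $G$ is a partition $\K$ of $V(G)$ into connected sets of independence number less than $t$, called \emph{patches}, together with a coloring of the patches by $q$ colors in which distinct patches of the same color are anticomplete. Our first goal is to show that few colors suffice. This may be compared with~\cite[Theorem 9.2]{CCELa}, where the number of colors is constant but the parts are only required to lie in balls of bounded radius.

\begin{theorem}\label{thm:patchwork}
There is an integer $q=L^{O(1)}$ such that every $K_{t,t}$-induced-minor-free graph with at most $n$ vertices has a $q$-patchwork.
\end{theorem}

Dense graphs are handled by a counting argument.

\begin{lemma}\label{lem:dense}
Let $0<\eta\le1$, and let $J$ be a graph with $N$ vertices, at least $\eta N^2$ edges, and no induced $K_{t,t}$. Then some set of at least $(4t)^{-t^2}\eta^{t+1}N$ vertices of $J$ has independence number less than $t$.
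\end{lemma}
\begin{proof}
Let $h\ge1$ be the largest size of a set of independence number less than $t$. As there is no induced $K_{t,t}$, an independent set of size $t$ has at most $h$ common neighbors.

Call $v\in W$ \emph{sparse in $W$} if $|W\setminus N[v]|\ge|W|/(4t)$. If $|W|\ge4th$, then at least half of the vertices of $W$ are sparse in $W$. Otherwise more than $h$ of them are not sparse, so $t$ of these form an independent set. This set has at least $|W|-t-|W|/4\ge|W|/2>h$ common neighbors, which is impossible.

Now let $|W|\ge(4t)^th$. Starting from $W_1:=W$, choose for $i=1,\dots,t$ a vertex $v_i$ that is sparse in $W_i$, and put $W_{i+1}:=W_i\setminus N[v_i]$. For $i\le t$ we have $|W_i|\ge(4t)^{1-t}|W|\ge4th$, so there are at least $(4t)^{-t}|W|$ choices for $v_i$. Thus $W$ contains at least $(4t)^{-t^2}|W|^t$ ordered independent sets of size $t$.

If $\eta N<(4t)^th$, we are done. Otherwise the preceding count applies to the neighborhood of each vertex of degree at least $\eta N$, and there are at least $\eta N$ such vertices. Counting the pairs formed by an ordered independent set of size $t$ and a common neighbor gives $\eta N\cdot(4t)^{-t^2}(\eta N)^t\le N^th$, as required.
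\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patchwork}]
Let $G$ be such a graph, and put $\eta:=(4\sigma L)^{-2}$ and $\beta:=\frac12(4t)^{-t^2}\eta^{t+1}$. We show that every induced subgraph $F$ of $G$ has a set $X$ of at least $\beta|V(F)|$ vertices such that each component of $F[X]$ has independence number less than $t$. Removing such sets one after another exhausts $G$ within $q:=\lceil L/\beta\rceil$ rounds. The components of the $i$th set are then the patches of color $i$.

Start with $F$. As long as the current graph has a component $J$ with at least two vertices and fewer than $\eta|V(J)|^2$ edges, delete from $J$ the set given by Proposition~\ref{prop:sep}. This set has size at most $|V(J)|/(4L)$, and we pay for it by charging $1/(4L)$ to each vertex of $J$. Between two charges to a vertex, its component shrinks to at most two thirds of its size. So each vertex is charged at most $2L$ times, and at most half of $V(F)$ is deleted. Every final component is a single vertex or satisfies the hypothesis of Lemma~\ref{lem:dense}. We form $X$ by taking from each component that vertex, or the set given by the lemma.
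\end{proof}

A \emph{weighting} of a patchwork $\K$ is a vector $x=(x_K)_{K\in\K}$ of non-negative reals. For $X\subseteq V(G)$ we write
\[|x|:=\sum_{K\in\K}x_K,\qquad x[X]:=\sum_{K\text{ touches }X}x_K,\]
and we abbreviate $x[\{v\}]$ to $x[v]$. The function $x[\cdot]$ is monotone and subadditive. The next lemma says that it is additive up to a constant factor on pairwise anticomplete connected sets, provided that each of them collects much more weight than a single patch can supply.

\begin{lemma}\label{lem:incidence}
Let $G$ be $K_{t,t}$-induced-minor-free, and let $x$ be a weighting of a $q$-patchwork of $G$ with all weights at most $\theta$. Let $\X$ be a family of pairwise anticomplete connected sets with $x[X]\ge2dq\theta$ for all $X\in\X$. Then $\sum_{X\in\X}x[X]\le2d|x|$.
\end{lemma}
\begin{proof}
For a set $\Z$ of patches, let $e(\Z)$ be the number of touching pairs in $\X\times\Z$. First let all patches in $\Z$ have the same color. A patch intersects at most $t-1$ members of $\X$, so at most $t|\Z|$ pairs intersect. Select each member of $\X$ independently with probability $1/t$, and then select the patches of $\Z$ that are disjoint from all selected members. Contracting the selected sets and deleting all other vertices gives a bipartite induced minor of $G$. By Proposition~\ref{prop:ko} it has at most $d_0(|\X|+|\Z|)$ edges. A pair that touches but does not intersect becomes an edge with probability at least $\frac1t(1-\frac1t)^{t-1}\ge\frac1{3t}$. Therefore
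\[e(\Z)\le t|\Z|+3td_0(|\X|+|\Z|)\le d(|\X|+|\Z|).\]
Summing over the colors gives $e(\Z)\le dq|\X|+d|\Z|$ for every set $\Z$ of patches. Hence
\[\sum_{X\in\X}x[X]=\int_0^\theta e(\{K:x_K>s\})\,\mathrm ds\le dq\theta|\X|+d|x|\le\frac12\sum_{X\in\X}x[X]+d|x|.\qedhere\]
\end{proof}

\section{Rounding the $A$--$B$ Separator LP of a Patchwork}\label{sec:round}

Let $\K$ be a $q$-patchwork of $G$, and let $A,B\subseteq V(G)$. A weighting $x$ is a \emph{fractional $A$--$B$ separator} if $x[P]\ge1$ for every $A$--$B$ path $P$. These are the feasible solutions of the separator LP of~\cite{CCELa} for the family $\{N[K]:K\in\K\}$. This section bounds the integrality gap of that LP.

\begin{theorem}\label{thm:round}
Let $G$ be $K_{t,t}$-induced-minor-free, let $f\ge1$, and suppose that a $q$-patchwork of $G$ has a fractional $A$--$B$ separator $x$ with $|x|\le f$. Then there is a union $C$ of at most $54d^2qL^2f$ patches such that $N[C]$ is an $A$--$B$ separator.
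\end{theorem}

Fix such an $x$ and add $1/n$ to every weight. Now $|x|\le2f$, and $x[v]\ge1/n$ for every vertex $v$. Let $\phi(v)$ be the minimum of $x[P]$ over all paths $P$ from $A$ to $v$, or $\infty$ if there is none. Since every walk contains a path with the same ends,
\begin{equation}\label{eq:phi}
\phi(v_p)\le\phi(v_0)+x[\{v_1,\dots,v_p\}]\qquad\text{for every path }v_0v_1\dots v_p.
\end{equation}
For integers $0\le i\le L$ and $0\le j<2^i$, define the threshold $\theta_i:=2^{-i}/(3dq)$ and the window
\[W_{i,j}:=\{v\in V(G):\ x[v]\le\theta_i\ \text{ and }\ j2^{-i}\le\phi(v)\le(j+1)2^{-i}+\theta_i\}.\]
Call the vertex set $X$ of a component of $G[W_{i,j}]$ \emph{rich} if $x[X]\ge2^{-i}$, and let $R_{i,j}$ be the union of the rich components.

\begin{lemma}\label{lem:rich}
For every $i$ we have $\sum_jx[R_{i,j}]\le4d|x|$.
\end{lemma}
\begin{proof}
If $u\in W_{i,j}$ and $v\in W_{i,j'}$ with $j'\ge j+2$, then $\phi(v)-\phi(u)\ge2^{-i}-\theta_i>\theta_i\ge x[v]$. By~\eqref{eq:phi}, $u$ and $v$ are distinct and non-adjacent. So the rich components of the windows $W_{i,j}$ with $j$ even are pairwise anticomplete, and likewise for $j$ odd.

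A patch that touches $W_{i,j}$ has weight at most $\theta_i$. Hence replacing each $x_K$ by $\min\{x_K,\theta_i\}$ does not change $x[X]$ for any rich component $X$. Since $2^{-i}\ge2dq\theta_i$, Lemma~\ref{lem:incidence} applies to this truncated weighting and each of the two families. Adding the two bounds proves the lemma.
\end{proof}

For $r\in[0,1)$ put $j(i):=\lfloor2^ir\rfloor$. The intervals $[j(i)2^{-i},(j(i)+1)2^{-i}]$ are nested. Define
\[S_r:=\{v\in V(G):x[v]>\theta_0\}\ \cup\ \bigcup_{i=0}^{L-1}\{v\in R_{i,j(i)}:x[v]>\theta_{i+1}\}.\]

\begin{lemma}\label{lem:separates}
For every $r\in[0,1)$, the set $S_r$ is an $A$--$B$ separator.
\end{lemma}
\begin{proof}
Suppose that an $A$--$B$ path $v_1\dots v_p$ avoids $S_r$. Put $\phi_0:=0$, and $\phi_a:=\phi(v_a)$ for $a\ge1$. Then $\phi_p\ge1$. By~\eqref{eq:phi} and the definition of $\phi$,
\[\phi_b\le\phi_a+x[\{v_{a+1},\dots,v_b\}]\qquad\text{whenever }0\le a<b\le p.\]
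Call such a pair $(a,b)$ \emph{$i$-good} if
\[\phi_a\le j(i)2^{-i},\qquad\phi_b\ge(j(i)+1)2^{-i},\qquad x[v_c]\le\theta_i\ \text{ for all }a<c\le b.\]
The pair $(0,p)$ is $0$-good, and no pair is $L$-good because $\theta_L<1/n$. Let $i<L$ be largest such that an $i$-good pair $(a,b)$ exists, and choose this pair with $b-a$ minimum.

By minimality, $j(i)2^{-i}<\phi_c<(j(i)+1)2^{-i}$ for $a<c<b$. Moreover $\phi_b\le\phi_{b-1}+\theta_i\le(j(i)+1)2^{-i}+\theta_i$. So the path $Q:=v_{a+1}\dots v_b$ lies in $W_{i,j(i)}$. As $x[Q]\ge\phi_b-\phi_a\ge2^{-i}$, it lies in a rich component. Since $Q$ avoids $S_r$, each of its vertices $v$ has $x[v]\le\theta_{i+1}$. The intervals are nested, so $(a,b)$ is $(i+1)$-good, a contradiction.
\end{proof}

It remains to choose $r$ so that $S_r$ is cheap to cover.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Choose $r\in[0,1)$ uniformly at random, and define a weighting $z$ by
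\[z_K:=\frac{x_K}{\theta_0}+\sum_{\substack{0\le i<L\\K\text{ touches }R_{i,j(i)}}}\frac{x_K}{\theta_{i+1}}.\]
By the definition of $S_r$, we have $z[v]\ge1$ for every $v\in S_r$. Each $j(i)$ is uniformly distributed, so Lemma~\ref{lem:rich} gives
\[\mathbb E|z|\le\frac{|x|}{\theta_0}+\sum_{i=0}^{L-1}\frac{2^{-i}\cdot4d|x|}{\theta_{i+1}}=3dq(1+8dL)|x|\le54d^2qLf.\]
Fix $r$ for which $|z|$ satisfies this bound. By Proposition~\ref{prop:greedy}, at most $54d^2qL^2f$ of the sets $N[K]$ cover $S_r$. Their union is an $A$--$B$ separator by Lemma~\ref{lem:separates}.
\end{proof}

\section{Using Duality to Find Balanced Fractional Separators}\label{sec:dual}

The excluded grid enters in this section. We use it to find two large sets to which Theorem~\ref{thm:round} can be applied.

\begin{theorem}\label{thm:dual}
For every $q$ there is an integer $f=(qL)^{O(1)}$ with the following property. For every $G\in\C_t$ and every $q$-patchwork of $G$, there are sets $A,B\subseteq V(G)$ with $|A|,|B|\ge|V(G)|/f$ and a fractional $A$--$B$ separator $x$ with $|x|\le f$.
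\end{theorem}

Sampling will give paths such that each vertex touches few of them. A vertex may still have many neighbors on a single path, and the next lemma repairs this.

\begin{lemma}\label{lem:reroute}
Let $J$ be a $\delta$-degenerate graph, and let $P_1,\dots,P_s$ be paths in $J$ such that each vertex lies in $N[P_i]$ for at most $\lambda$ indices $i$. Then there are paths $Q_i\subseteq N[P_i]$, where $Q_i$ has the same ends as $P_i$, such that $J[Q_1\cup\dots\cup Q_s]$ has maximum degree at most $\delta+2\lambda$.
\end{lemma}
\begin{proof}
Order $V(J)$ so that each vertex has at most $\delta$ earlier neighbors. Start with $Q_i:=P_i$, let $U$ denote the union of the current paths, and process the vertices in order. If $v\notin U$ when its turn comes, do nothing. Otherwise, treat as follows each $Q_i$ that contains a later neighbor of $v$. Let $a$ and $b$ be the first and last vertices of $Q_i$ in $N[v]$. If $a\ne b$, replace the subpath from $a$ to $b$ by $avb$, or by the edge $ab$ if $v\in\{a,b\}$. Afterwards $Q_i$ contains at most two neighbors of $v$.

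The only vertex that this step can add to a path is $v$, which was already in $U$. So $U$ never grows, and all unprocessed vertices of $Q_i$ belong to $P_i$. In particular, if $Q_i$ is treated at $v$, then $v\in N[P_i]$. This shows that $Q_i\subseteq N[P_i]$ throughout, and that at most $\lambda$ paths are treated at $v$.

A vertex $v$ of the final set $U$ was in $U$ at its turn. Immediately after that turn $U$ contained at most $2\lambda$ later neighbors of $v$, and this remains true to the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Put
\[\Delta:=12dqL,\qquad m:=4L(\Delta^{c_0}+2),\qquad\eps:=\frac1{4m^2},\qquad f:=\frac{4L}{\eps}.\]
For a weighting $x$, let $\rho_x(u,v)$ be the minimum of $x[P]$ over the induced paths $P$ from $u$ to $v$, or $\infty$ if there is none. Minimizing over all walks gives the same value, so $\rho_x$ satisfies the triangle inequality. Suppose that for some $x$ with $|x|=1$ the average of $\min\{1,\rho_x\}$ is at least $\eps$. Then Lemma~\ref{lem:far} gives sets $A,B$ of the required size for which $fx$ is a fractional $A$--$B$ separator. We assume that there is no such $x$ and derive a contradiction.

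A \emph{routing} $\pi$ assigns to each ordered pair $(u,v)$ of vertices a probability distribution $\pi_{u,v}$, whose possible outcomes are the induced paths from $u$ to $v$ and the empty set. Choose $(u,v)$ uniformly, draw $P$ from $\pi_{u,v}$, and let
\[\Phi(x,\pi):=\mathbb P(P=\emptyset)+\mathbb E\,x[P].\]
This function is affine in each argument, and $\min_\pi\Phi(x,\pi)$ is the average of $\min\{1,\rho_x\}$. By the minimax theorem there is a routing $\pi$ with $\Phi(x,\pi)\le\eps$ whenever $|x|=1$. For this routing,
\[\mathbb P(P=\emptyset)\le\eps\qquad\text{and}\qquad\mathbb P(P\text{ touches }K)\le\eps\quad\text{for every patch }K.\]

Map the vertices of $\boxplus_m$ independently and uniformly to $V(G)$. For each edge $e$ of $\boxplus_m$, oriented arbitrarily, draw $P_e$ independently from $\pi_{u,v}$, where $u,v$ are the images of the ends of $e$. Each $P_e$ is distributed as $P$, so the probability that some $P_e$ is empty is at most $2m^2\eps=1/2$. Partition the edges of $\boxplus_m$ into four matchings. Each has at most $m^2/2$ edges, and within a matching the $P_e$ are independent. Hence a given patch touches $L$ or more of the paths of a given matching with probability at most $(m^2\eps/2)^L=8^{-L}$. Since $4n\cdot8^{-L}<1/2$, we can fix an outcome in which every $P_e$ is a path and every patch touches $P_e$ for at most $4L$ edges $e$.

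Let $J$ be the subgraph of $G$ induced by the union of the $P_e$. An induced path has at most $2t$ vertices in any patch, so $J$ has at most $8tL$ vertices in any patch. Thus $J$ is $8tLq$-colorable. Applying Proposition~\ref{prop:ko} to each pair of color classes shows that every induced subgraph of $J$ has average degree at most $16tLqd_0=4dqL$. Now apply Lemma~\ref{lem:reroute} with $\delta=4dqL$ and $\lambda=4L$. We obtain paths $Q_e$ whose union induces a graph $H\in\C_t$ of maximum degree at most $\Delta$. As $Q_e\subseteq N[P_e]$, each vertex lies on $Q_e$ for at most $4L$ edges $e$.

Let $X_i$ be the union of the $Q_e$ over the edges of the $i$th row of $\boxplus_m$, and let $Y_j$ be the corresponding union for the $j$th column. The sets $X_i\cup Y_j$ are connected and pairwise intersect. By Proposition~\ref{prop:td}(a), every tree decomposition of $H$ has a bag that meets all of them. This bag meets every $X_i$ or every $Y_j$, so it has at least $m/(4L)=\Delta^{c_0}+2$ vertices. This contradicts Proposition~\ref{prop:degree}.
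\end{proof}

\section{Proof of Theorem~\ref{thm:coarse}}

The theorem follows by combining the last three sections.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Take $q$ from Theorem~\ref{thm:patchwork} and $f$ from Theorem~\ref{thm:dual}; both are $L^{O(1)}$. Let $F$ be a non-empty induced subgraph of $G$. Applying Theorems~\ref{thm:patchwork}, \ref{thm:dual} and~\ref{thm:round} to $F$ gives sets $A,B,C_F\subseteq V(F)$ such that $|A|,|B|\ge|V(F)|/f$, the set $N_F[C_F]$ is an $A$--$B$ separator in $F$, and $\alpha(C_F)\le54td^2qL^2f$. By Lemma~\ref{lem:recursion}, $G$ has a tree decomposition in which each bag lies in $N[C]$ for a union $C$ of at most $fL$ of the sets $C_F$. Thus $\alpha(C)\le54td^2qL^3f^2\le(\log4n)^c$ for a suitable $c=c(t)$.

Given $I\subseteq N[C]$, choose a vertex of $C\cap N[v]$ for each $v\in I$. If the distances within $I$ exceed $2$, the chosen vertices are distinct. If they exceed $3$, the chosen vertices are also pairwise non-adjacent. So $\alpha_3(N[C])\le\alpha(C)$ and $\alpha_2(N[C])\le|C|$. Finally, $|C|\le q'\alpha(C)$ whenever $G$ is $q'$-colorable.
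\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $G\in\C_t$, take a $q$-patchwork with $q=L^{O(1)}$, and let $H$ be obtained by contracting every patch. Then $H$ is a $q$-colorable member of $\C_t$. By Theorem~\ref{thm:coarse}, there is a positive integer $k=L^{O(1)}$ such that every induced subgraph $F$ of $H$ has a tree decomposition in which each bag is dominated by at most $k$ vertices of $F$.

Put $b:=2dq$. In this section, neighborhoods are taken in $H$. The singletons form a $q$-patchwork of $H$, so Lemma~\ref{lem:incidence}, applied with $\theta=1$ to the indicator vector of a set $D$, gives the following.

\begin{lemma}\label{lem:count}
Let $D\subseteq V(H)$, and let $\X$ be a family of pairwise anticomplete connected sets in $H$ with $|N[X]\cap D|\ge b$ for all $X\in\X$. Then $|\X|\le|D|/q$.
\end{lemma}

For an induced subgraph $F$ of $H$ and sets $A,B\subseteq V(H)$, let $\nu(F,A,B)$ be the largest number of pairwise anticomplete $A$--$B$ paths in $F$. Put $M:=24dqk$. The next lemma is one round of the recursion.

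\begin{lemma}\label{lem:step}
Let $p,s$ be positive integers, and suppose that $\nu(F,A,B)\le s$. Then there are a set $Z\subseteq V(F)$, an induced subgraph $F'$ of $F$, and sets $A',B'$ such that
\[|Z|\le pMs,\qquad|V(F')|\le|V(F)|/p,\qquad\nu(F',A',B')\le Ms,\]
and every $A$--$B$ path of $F-Z$ contains an $A'$--$B'$ path of $F'$.
\end{lemma}
\begin{proof}
Let $r:=6pb$. For $i=1,\dots,r$ in turn, apply Proposition~\ref{prop:td}(a) to the $A$--$B$ paths of $F_i:=F-(D_1\cup\dots\cup D_{i-1})$. This gives $D_i\subseteq V(F_i)$ with $|D_i|\le sk$ such that $N[D_i]$ meets all these paths. The sets $D_i$ are disjoint. Their union $D$ has at most $rsk$ vertices, and $|N[P]\cap D|\ge r$ for every $A$--$B$ path $P$ of $F-D$.

Let $D'$ consist of the vertices $v$ of $F$ with $|N[v]\cap D|>b$. Applying Lemma~\ref{lem:count} to the vertices of $D'$ in each color class gives $|D'|\le|D|$. So $Z:=D\cup D'$ has at most $2rsk=pMs$ vertices.

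For $v\in V(F)\setminus Z$, let $\phi(v)$ be the minimum of $|N[P]\cap D|$ over the paths $P$ from $A$ to $v$ in $F-Z$, or $\infty$ if there is none. Then $\phi\le b$ on $A$ and $\phi\ge r$ on $B$, wherever $\phi$ is defined, and $\phi(v)\le\phi(u)+b$ for adjacent $u,v$. For $j=1,\dots,2p$ define
\begin{gather*}
W_j:=\{v:(3j-3)b<\phi(v)\le3jb\},\\
A_j:=\{v\in W_j:\phi(v)\le(3j-2)b\},\qquad B_j:=\{v\in W_j:\phi(v)>(3j-1)b\}.
\end{gather*}
Every $A$--$B$ path of $F-Z$ contains an $A_j$--$B_j$ path of $F[W_j]$. To find it, take the first vertex with $\phi>(3j-1)b$ and go back to the last earlier vertex with $\phi\le(3j-2)b$.

Every $A_j$--$B_j$ path $Q$ of $F[W_j]$ satisfies $|N[Q]\cap D|\ge b$, since the values of $\phi$ at its ends differ by more than $b$. The sets $W_j$ with $j$ of a given parity are pairwise anticomplete. Two applications of Lemma~\ref{lem:count} therefore give
\[\sum_{j=1}^{2p}\nu(F[W_j],A_j,B_j)\le2|D|/q\le pMs.\]
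So fewer than $p$ indices $j$ have $\nu(F[W_j],A_j,B_j)>Ms$. As the $W_j$ are disjoint, fewer than $p$ indices have $|W_j|>|V(F)|/p$. For any remaining index, take $(F',A',B'):=(F[W_j],A_j,B_j)$.
\end{proof}

\begin{lemma}\label{lem:menger}
If $\nu(F,A,B)\le s$, where $s$ is a positive integer, then $F$ has an $A$--$B$ separator of size at most $s\cdot2^{O(\sqrt{L\log L})}$.
\end{lemma}
\begin{proof}
Let $h:=\lceil\sqrt{L/\log L}\,\rceil$ and $p:=2^{\lceil L/h\rceil}$. Apply Lemma~\ref{lem:step} $h$ times, each time to the triple produced by the previous application. Since $p^h>n$, the last graph has no vertices. So the union of the $h$ sets $Z$ is an $A$--$B$ separator in $F$. Its size is at most $hpM^hs$, which satisfies the stated bound because $M=L^{O(1)}$.
\end{proof}

To finish, we find two large sets that are joined by few anticomplete paths.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
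Let $F$ be a non-empty induced subgraph of $H$, and let $r:=8bL$. For $i=1,\dots,r$ in turn, apply Proposition~\ref{prop:td}(b) to $F_i:=F-(D_1\cup\dots\cup D_{i-1})$. This gives $D_i\subseteq V(F_i)$ with $|D_i|\le k$ such that every component of $F_i-N[D_i]$ has at most $|V(F)|/2$ vertices. Let $D$ be the union of the $D_i$.

For $u,v\in V(F)$, let $\rho(u,v)$ be the minimum of $|N[P]\cap D|/r$ over the paths $P$ from $u$ to $v$ in $F-D$, or $\infty$ if there is none. This function is symmetric and satisfies the triangle inequality. For each $i$, at least half of the ordered pairs $(u,v)$ do not lie in a common component of $F_i-N[D_i]$. For these pairs, every path from $u$ to $v$ in $F-D$ touches $D_i$. As the $D_i$ are disjoint, the average of $\min\{1,\rho\}$ is at least $1/2$.

Lemma~\ref{lem:far} gives $A,B\subseteq V(F)$ of size at least $|V(F)|/8$ such that $|N[P]\cap D|\ge r/(8L)=b$ for every $A$--$B$ path $P$ of $F-D$. By Lemma~\ref{lem:count}, $\nu(F-D,A,B)\le|D|\le rk=L^{O(1)}$. Adding $D$ to the separator of Lemma~\ref{lem:menger}, we obtain an $A$--$B$ separator in $F$ of size $2^{O(\sqrt{L\log L})}$.

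By Lemma~\ref{lem:recursion} with $f=8$, the graph $H$ has a tree decomposition with bags of size $2^{O(\sqrt{L\log L})}$. Replacing each vertex of $H$ by its patch gives a tree decomposition of $G$. Each patch has independence number less than $t$, so the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Fix $g\ge2$. A \emph{column of order $i$} is a sequence of $2^i$ distinct vertices. For $i\ge1$, the first and second halves $X^0,X^1$ of such a column $X$ are columns of order $i-1$. Given disjoint columns $X$ and $Y=(y_1,\dots,y_m)$ of order $i$, where $m=2^i$, we define a \emph{comb of order $i$ from $X$ to $Y$} recursively. The vertices of $X\cup Y$ are its \emph{ports}, and its other vertices are \emph{inner}.
\begin{itemize}
\item A comb of order $0$ is a path with $g$ edges from the vertex of $X$ to the vertex of $Y$.
\item For $i\ge1$, put $X_0:=X$ and $\ell:=99+m$, and create columns $X_1,\dots,X_\ell$ of order $i$ from new vertices. For $1\le j\le\ell$ and $e\in\{0,1\}$, add a comb of order $i-1$ from $X_{j-1}^e$ to $X_j^e$, with new inner vertices. These are the \emph{subcombs}. Finally, for $1\le j\le m$, join $y_j$ to every vertex of $X_{99+j}$ by a \emph{tooth edge}.
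\end{itemize}
The \emph{combs of} a comb are the comb itself, its subcombs, their subcombs, and so on. Every edge at an inner vertex of one of these combs belongs to that comb. A \emph{crossing} of a comb from $X$ to $Y$ is an $X$--$Y$ path in it. Let $G_i$ be a comb of order $i$.

\begin{lemma}\label{lem:comb}
The graph $G_i$ has the following properties.
\begin{enumerate}
\item[(a)] It has $2^i$ pairwise disjoint crossings.
\item[(b)] Any two of its crossings touch.
\item[(c)] It is $3$-colorable and has girth greater than $g$.
\item[(d)] $\log|V(G_i)|\le(i+g+8)^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All four statements are clear for $i=0$, so let $i\ge1$.

(a) We prove by induction that the $j$th crossing can be chosen to join the $j$th vertex of $X$ to $y_j$. Concatenating such crossings of the subcombs gives $m$ disjoint paths, of which the $j$th passes through the $j$th vertex of each of $X_0,\dots,X_\ell$. Stop the $j$th path at $X_{99+j}$ and append $y_j$.

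(b) We may assume that each of the two crossings meets $Y$ only in its last vertex. Let these vertices be $y_a$ and $y_b$, with $a\le b$. The second crossing runs from $X_0$ to $X_{99+b}$ in $G_i-Y$. It therefore meets $X_{99+a}$, and so contains a neighbor of $y_a$.

(c) In every comb of $G_i$, direct each tooth edge towards its end $y_j$. Every vertex then has out-degree at most one, and every arc points to a vertex created earlier. Hence the tooth edges form a forest. All other edges lie in combs of order $0$, which are paths of length $g\ge2$ whose inner vertices have degree two. Every cycle contains one of these paths. A $2$-coloring of the forest extends greedily to a $3$-coloring of $G_i$.

(d) With $n_i:=|V(G_i)|$ we have $n_0=g+1$ and $n_i\le2(99+2^i)n_{i-1}+2^i\le2^{i+7}n_{i-1}$. So $\log n_i\le\log(g+1)+i^2/2+8i\le(i+g+8)^2/2$.
\end{proof}

To exclude induced minors, we show that $G_i$ has bounded treewidth once one cross-section of each comb is counted as a single vertex. A \emph{gate} of a comb of positive order is one of its columns $X_1,\dots,X_{99}$. A gate of a comb of order $0$ is a set consisting of one inner vertex. Gates of distinct combs are disjoint.

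\begin{lemma}\label{lem:gates}
Choose one gate in each comb of $G_i$, and identify each chosen gate to a single vertex. The resulting graph has a tree decomposition with bags of size at most $12$.
\end{lemma}
\begin{proof}
Throughout the proof, every comb comes with a choice of gates in all of its combs, and these gates have been identified to \emph{gate vertices}. A comb from $X$ to $Y$ is then the union of two graphs that share only its gate vertex: the \emph{front}, which contains $X$, and the \emph{back}, which contains $Y$. In order $0$ these are two subpaths. In positive order, with gate $X_c$, the front consists of the subcombs between $X_0$ and $X_c$. The back consists of the other subcombs and the tooth edges at $Y$.

Let $\Gamma$ be a comb of order $i$ ending at a column $Y$, and let $\Gamma'$ be a comb of order $i$ starting at $Y$ and otherwise disjoint from $\Gamma$. Let $\gamma,\gamma'$ be their gate vertices. A \emph{joint of order $i$} consists of the back of $\Gamma$, the front of $\Gamma'$, and a new vertex $a$ adjacent to all of $Y$. Its \emph{poles} are $a,\gamma,\gamma'$. Call a graph with some vertices designated as poles \emph{thin} if it has a tree decomposition with bags of size at most $12$, one of which contains all the poles. Thinness is preserved under taking subgraphs and contracting edges.

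We prove by induction on $i$ that every joint is thin. This implies the lemma, because the front and the back of $G_i$ are subgraphs of joints and share just one vertex. A joint of order $0$ is a tree, and hence thin. Consider a joint of order $i\ge1$ as above, with $Y=(y_1,\dots,y_m)$.

\emph{Pieces.} Let $\Theta$ be one of the combs of $\Gamma$ or $\Gamma'$, of positive order. Denote its columns by $X_0,\dots,X_\ell$, its gate by $X_c$ and its gate vertex by $w$. Let $\Theta_j^e$ be its subcomb from $X_{j-1}^e$ to $X_j^e$, with gate vertex $u_j^e$. The \emph{pieces} of $\Theta$ are the following graphs, for $e\in\{0,1\}$.
\begin{itemize}
\item For $1\le j\le\ell$ with $j\ne c$: the union of the back of $\Theta_j^e$, the front of $\Theta_{j+1}^e$ (if $j<\ell$), and the tooth edges from $X_j^e$ to a port of $\Theta$ (if $j>99$). Its poles are $u_j^e$, $u_{j+1}^e$ and that port, as far as they exist.
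\item The back of $\Theta_c^e$, with $X_c^e$ identified to $w$. Its poles are $u_c^e$ and $w$.
\item The front of $\Theta_{c+1}^e$, with $X_c^e$ identified to $w$. Its poles are $w$ and $u_{c+1}^e$.
\end{itemize}
A piece of the first kind is a subgraph of a joint of order less than $i$. The other pieces are subgraphs of such a joint after all edges at its pole $a$ have been contracted. So all pieces are thin, by induction. Together with the fronts of $\Theta_1^0$ and $\Theta_1^1$, they cover all edges of $\Theta$.

A piece contained in our joint is attached to the rest of the joint only at its poles. We may therefore replace it by a clique on its poles: if the resulting graph is thin, then so is the original one, since every clique lies in a bag.

\emph{Replacing the pieces.} First replace all pieces of $\Gamma$ that lie in its back. In the above notation for $\Theta=\Gamma$, what remains of the back consists of the two paths $\gamma u_{c+1}^e\dots u_\ell^e$ and the edges from each $y_j$ to $U_j\cup U_{j+1}$, where
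\[U_j:=\{u_{99+j}^0,u_{99+j}^1\}\quad(1\le j\le m),\qquad U_{m+1}:=\emptyset.\]
Next replace all pieces of $\Gamma'$ that lie in its front. This leaves the fronts of the two subcombs starting at $Y^0$ and $Y^1$, and two paths joining $\gamma'$ to their gate vertices. Repeat this inside these two fronts, and continue down to order $0$, where a front is a path. The front of $\Gamma'$ becomes a subdivided complete binary tree with root $\gamma'$ and leaves $y_1,\dots,y_m$, in this order.

\emph{Decomposing what remains.} Call an interval \emph{dyadic} if it is $\{1,\dots,m\}$ or a half of a dyadic interval. For dyadic $I$, let $z_I$ be the lowest common ancestor of $\{y_j:j\in I\}$ in the binary tree; in particular $z_{\{j\}}=y_j$. The other vertices of the tree have degree two, as do the $u_j^e$ with $c<j\le99$. We suppress all of these, which is harmless because subdividing edges preserves thinness.

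For a dyadic interval $I=\{p,\dots,p'-1\}$ with $|I|\ge2$ and halves $I^0,I^1$, take the bag
\[\{a,\gamma,\gamma'\}\cup\{z_I,z_{I^0},z_{I^1}\}\cup U_p\cup U_{(p+p')/2}\cup U_{p'}.\]
Arrange these bags according to the inclusion tree of the intervals. The vertex $z_I$, unless it is $\gamma'$, occurs only at $I$ and its parent. The set $U_j$ occurs at the intervals with $j\in\{p,(p+p')/2,p'\}$, and these form a subtree. Every edge of the binary tree lies in a bag, and so does every edge at a pole. Finally, $\{y_j\}\cup U_j\cup U_{j+1}$ lies in the bag of the dyadic interval of size two that contains $j$. So this is a tree decomposition. Its bags have size at most $12$ and contain the poles, and hence the joint is thin.
\end{proof}

The freedom in the choice of gates lets us deal with both excluded graphs at once.

\begin{lemma}\label{lem:excluded}
For every $i$ we have $G_i\in\C_{97}$.
\end{lemma}
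\begin{proof}
Suppose not. Then $G_i$ has two families $\A$ and $\B$, each consisting of $49$ pairwise anticomplete connected sets, such that every member of $\A$ touches every member of $\B$. Indeed, from an induced minor model of $K_{97,97}$ we take $49$ branch sets on each side. From a model of $\boxplus_{97}$ we take the unions of the branch sets along the odd rows and along the odd columns of the grid.

We claim that each comb of $G_i$ has a gate that meets at most four members of $\A$ and at most four members of $\B$. In order $0$ any gate will do. Consider a comb of positive order. There are only $98$ members in total, so for some $c\in\{1,\dots,99\}$ every member that meets $X_c$ also meets another of the columns $X_1,\dots,X_{99}$. As $c\le99$, all edges at $X_c$ belong to the four subcombs that start or end at a half of $X_c$. A connected set that meets $X_c$ and another of these columns therefore contains a crossing of one of the four subcombs. By Lemma~\ref{lem:comb}(b), each subcomb is crossed by at most one member of $\A$ and at most one member of $\B$. This proves the claim.

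Apply Lemma~\ref{lem:gates} to these gates, and replace each gate vertex in a bag by its gate. We get a tree decomposition of $G_i$ in which each bag meets at most $48$ members of $\A$ and at most $48$ members of $\B$. So each bag is disjoint from $A\cup B$ for some $A\in\A$ and $B\in\B$. But the sets $A\cup B$ are connected and pairwise touch, which contradicts Proposition~\ref{prop:td}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $i:=\lfloor\sqrt{2\log n}\rfloor-g-8$. If $i<0$, the claimed bound is less than $1$ and the edgeless graph suffices. Otherwise $G_i$ has at most $n$ vertices by Lemma~\ref{lem:comb}(d), and we add isolated vertices until there are exactly $n$. By Lemmas~\ref{lem:comb}(c) and~\ref{lem:excluded}, the resulting graph is $3$-colorable, has girth greater than $g$, and belongs to $\C_{97}$.

By Lemma~\ref{lem:comb}(a) and~(b), it contains $2^i$ disjoint paths that pairwise touch. By Proposition~\ref{prop:td}(a), every tree decomposition has a bag that meets all of them. This bag has at least $2^i$ vertices, so its independence number is at least $2^i/3\ge2^{\sqrt{2\log n}-g-11}$.
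\end{proof}

\begin{thebibliography}{CCLMS25}
\small

\bibitem[CCEL26a]{CCELa}
M.~Chudnovsky, J.~Codsi, A.~E~S, and D.~Lokshtanov.
Induced minors and coarse tree decompositions. arXiv:2603.11379, 2026.

\bibitem[CCEL26b]{CCELb}
M.~Chudnovsky, J.~Codsi, A.~E~S, and D.~Lokshtanov.
Tree independence IX. A trichotomy for excluded induced minors. arXiv:2607.12090, 2026.

\bibitem[CCFL25]{CCFL}
M.~Chudnovsky, J.~Codsi, D.~Fischer, and D.~Lokshtanov.
Induced minors and subpolynomial treewidth. arXiv:2512.18835, 2025.

\bibitem[CCK26]{CCK}
M.~Chudnovsky, J.~Codsi, and C.~Kaneshiro.
Coarse balanced separators in biclique-induced-minor-free graphs. arXiv:2606.14974, 2026.

\bibitem[CCLMS25]{CCLMS}
M.~Chudnovsky, J.~Codsi, D.~Lokshtanov, M.~Milani\v{c}, and V.~Sivashankar.
Tree independence number V. Walls and claws. Preprint, 2025.

\bibitem[CEL25]{CEL}
M.~Chudnovsky, A.~E~S, and D.~Lokshtanov.
(Treewidth, clique)-boundedness and poly-logarithmic tree-independence. Preprint, 2025.

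\bibitem[CMPR26]{CMPR}
J.~Czy\.{z}ewska, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, and P.~Rz\k{a}\.{z}ewski.
What remains of the planar induced minor conjectures? arXiv:2611.09627, 2026.

\bibitem[Dav22]{Dav}
J.~Davies. Contribution to \emph{Graph Theory}, Oberwolfach Report 1/2022.

\bibitem[Die25]{Die}
R.~Diestel. \emph{Graph Theory}. Springer, sixth edition, 2025.

\bibitem[DRSW26]{DRSW}
J.~Davies, P.~Rz\k{a}\.{z}ewski, J.~Spalding-Jamieson, and B.~Walczak.
Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792, 2026.

\bibitem[FP14]{FP}
J.~Fox and J.~Pach.
Applications of a new separator theorem for string graphs. \emph{Combin. Probab. Comput.}, 23:66--74, 2014.

\bibitem[Haj25]{Haj}
S.~Hajebi. Polynomial bounds for pathwidth. arXiv:2510.19120, 2025.

\bibitem[HIMW26]{HIMW}
R.~Hickingbotham, F.~Illingworth, P.~Micek, and B.~Walczak.
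Asymptotic dimension of graphs excluding an induced or fat minor. arXiv:2610.22495, 2026.

\bibitem[KL24]{KL}
T.~Korhonen and D.~Lokshtanov.
Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. In \emph{Proc. SODA}, 2024.

\bibitem[KLSSX24]{KLSSX}
V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan, and J.~Xue.
Efficient approximation of fractional hypertree width. In \emph{Proc. FOCS}, 2024.

\bibitem[KO04]{KO}
D.~K\"uhn and D.~Osthus.
Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica}, 24:287--304, 2004.

\bibitem[Lov75]{Lov}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers. \emph{Discrete Math.}, 13:383--390, 1975.

\bibitem[LR99]{LR}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46:787--832, 1999.

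\bibitem[Poh14]{Poh}
A.~C.~Pohoata.
\emph{Unavoidable induced subgraphs of large graphs}. Senior thesis, Princeton University, 2014.

\bibitem[ST21]{ST}
N.~L.~D.~Sintiari and N.~Trotignon.
(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels. \emph{J. Graph Theory}, 97:475--509, 2021.

\end{thebibliography}

\end{document}
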